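# Minimisers of the mean distortion between arbitrary cylinders and spherical annuli in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timsit constructed a quasiconformal map between two cylinders of the Heisenberg group. When the target is flatter than the source, he proved that it is, up to rotations, the only $C^2$ minimiser of a mean distortion. We prove this for every pair of cylinders and every pair of spherical annuli, among $C^1$ diffeomorphisms and for all finite exponents $q\ge2$. The threshold $2$ is sharp. The proof replaces the modulus inequality by a weighted length inequality, which we deduce from the symplectic camel theorem. We also remove all smoothness assumptions from Timsit's uniqueness and lifting theorems. Finally, we show that between his more general domains, a map without rotational symmetry can do better than every $C^1$ lift.

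## Introduction and statement of results

The modulus method for extremal quasiconformal mappings of the Heisenberg group was developed by Balogh, Fässler and Platis. They showed that a radial stretch of exponent $k<1$ minimises a mean distortion between spherical annuli [BFP1], and that the minimiser is essentially unique [BFP2]. Timsit [T] obtained the corresponding results for cylinders, and placed both examples in a general construction by lifting from the half-plane. These results concern maps that shorten the relevant family of curves. Platis [P], who treated another functional by moduli of surfaces, points out that the method of [BFP1] does not work for $k>1$. Our main purpose is to solve the problem in the remaining range.

We first fix notation. The Heisenberg group $\mathbf H=\mathbb C\times\mathbb R$ carries the contact form $\omega=dt+2|z|^2d\theta$, where $\theta=\arg z$, and the vector field $Z=\partial_z+i\bar z\partial_t$. Quasiconformal maps $f=(f_1,f_2)$ are taken to be orientation preserving, meaning that $|Zf_1|>|\bar Zf_1|$ almost everywhere. Their distortion is
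$$K=\frac{|Zf_1|+|\bar Zf_1|}{|Zf_1|-|\bar Zf_1|}.$$
Put $\Pi(z,t)=t+i|z|^2$. We call $f$ a *lift* if $\Pi\circ f$ is a function of $\Pi$.

Let $a,a'>0$ and $k=a'/a$. We consider two situations. Each comes with a height $s$, a density $\rho$, a parameter $\sigma$ and a model map $f_0:\Omega\to\Omega'$.

**Cylinders.** Here $\Omega=\{0<t<a,\ |z|^2<b\}$ and $\Omega'=\{0<t<a',\ |z|^2<b'\}$. We put $s=t$, $\rho=2|z|$, $\sigma=a'b/(ab')$, $c=(\sigma-1)/b$, and
$$f_0(z,t)=\left(\frac{\sqrt k\,z\,e^{-ict/2}}{\sqrt{1+c|z|^2}},\ kt\right).$$

**Spherical annuli.** Here $\Omega=\{1<|\Pi|<e^a\}$ and $\Omega'=\{1<|\Pi|<e^{a'}\}$. We put $s=\log|\Pi|$, $\rho=2|z|/|\Pi|$, $\sigma=k$, $c=0$, and
$$f_0(z,t)=\left(\sqrt k\,z\Big(\frac{t-i|z|^2}{t-ik|z|^2}\Big)^{1/2}|\Pi|^{\frac{k-1}2},\ \frac{t\,|\Pi|^k}{|t+ik|z|^2|}\right).$$

Let $\mathcal F$ be the set of quasiconformal homeomorphisms $f:\Omega\to\Omega'$ that respect the two ends. This means that, along any sequence of points, $s\to0$ if and only if $s\circ f\to0$, and $s\to a$ if and only if $s\circ f\to a'$. The vertical axis need not be preserved. The mean distortion of exponent $q$ is
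$$E_q(f)=\int_\Omega K^q\rho^4\,dL^3 .$$
The results of [BFP1], [BFP2] and [T, Theorem 2.2.1] concern $q=2$ and $\sigma<1$.

**Theorem A.** *Let $\Omega,\Omega'$ be any two cylinders or any two spherical annuli, and let $2\le q<\infty$. Every $C^1$ diffeomorphism $f\in\mathcal F$ satisfies*
$$E_q(f)\ge E_q(f_0),$$
*with equality if and only if $f$ is $f_0$ followed by a rotation about the vertical axis.*

*If $\sigma\ge1$, the same holds for every finite $q\ge2/3$. For each $q\in(1,2)$, the inequality fails for some annuli with $\sigma<1$.*

For $\sigma\ge1$, the least value of $E_2(f)/\int_\Omega\rho^4dL^3$ among diffeomorphisms is therefore
$$\frac{1+3\sigma+6\sigma^2+10\sigma^3+15\sigma^4}{35}\ \text{ for cylinders},\qquad \frac{1+2\sigma^2+5\sigma^4}{8}\ \text{ for annuli}.$$
It has order $\sigma^4$, whereas the ratio of the moduli of the two domains is only $\sigma^3$.

All maps in [T] are assumed to be $C^2$. On the range considered there, and somewhat beyond it, no smoothness is needed.

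**Theorem B.** *If $q=2$ and $\sigma\le2^{1/8}$, the inequality of Theorem A and its case of equality hold for every $f\in\mathcal F$.*

We do not decide whether non-smooth maps can do better than $f_0$ when $\sigma>2^{1/8}$.

The general setting of [T] is as follows. Let $\phi(s+ix)$ be a conformal embedding of a rectangle $R=(0,a)\times(x_0,x_1)$ into the upper half-plane, extending homeomorphically to the boundary, such that $|\phi'|/\Im\phi$ depends only on $x$. We call $\Omega=\Pi^{-1}(\phi(R))$ an *adapted domain* and put $\rho=2|z|/|\phi'|$. By [T, §3.2], the condition on $\phi$ says exactly that $\tilde\rho_\phi=\rho/a$ is the extremal density for the horizontal lifts of the curves $\phi(\cdot+ix)$.

Given a second adapted domain, with map $\psi$, let $\mathcal F_{\phi,\psi}$ be the class of quasiconformal maps that extend homeomorphically to the boundary and match the four faces. Write $f_*\tilde\rho=\big(\tilde\rho/(|Zf_1|-|\bar Zf_1|)\big)\circ f^{-1}$. Theorem 3.2.4 of [T] says that a $C^2$ map in $\mathcal F_{\phi,\psi}$ with $f_*\tilde\rho_\phi=\tilde\rho_\psi$ is a lift. We show that smoothness is superfluous here, and that without the equality of densities the problem does not in general reduce to lifts.

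**Theorem C.**

1. *Every $f\in\mathcal F_{\phi,\psi}$ with $f_*\tilde\rho_\phi=\tilde\rho_\psi$ is a real analytic lift, given by formula (3) below.*
2. *There are adapted domains and a smooth diffeomorphism $f\in\mathcal F_{\phi,\psi}$ for which $E_2(f)$ is strictly smaller than the infimum of $E_2$ over the nonempty set of lifts in $\mathcal F_{\phi,\psi}$ that are $C^1$ diffeomorphisms.*

The idea behind Theorem A is the following. The modulus method uses the fact that the image of a curve joining the two ends is long. We show that, on average, it remains long when length is weighted by a negative power of the Jacobian. This comes from the coisotropic camel theorem of Bustillo [B], applied in the symplectisation. We obtain a one-parameter family of sharp inequalities, and Theorem A is a positive linear combination of them.

Section 1 introduces coordinates and treats equality in the modulus inequality. Section 2 proves the weighted length inequality. Section 3 contains the proofs of Theorems A and B, and Section 4 gives the example of Theorem C.

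## 1. The minimisation problem in adapted coordinates

### 1.1. Coordinates

We use a variant of the coordinates of [BFP1] and [T]. On an adapted domain, put $m=|\phi'|^2/(\Im\phi)^2$ and choose $p=p(x)$ with $dp/dx=-m$. The forms $d\Re\phi/\Im\phi$ and $p\,ds$ both have differential $m\,ds\wedge dx$, so they differ by an exact form. Hence there is an angle $\vartheta=2\theta+h(s,x)\in\mathbb R/4\pi\mathbb Z$ such that
$$\eta:=\frac{\omega}{|z|^2}=d\vartheta+p\,ds .$$
We regard $m$ as a function of $p$, which ranges over an interval $I$. Off the axis, cylinders and annuli are adapted domains:

- for cylinders, $p=|z|^{-2}$, $\vartheta=2\theta$, $m=p^2$ and $I=(1/b,\infty)$;
- for annuli, $p=t/|z|^2$, $\vartheta=2\theta-\arg\Pi$, $m=1+p^2$ and $I=\mathbb R$.

The contact plane is spanned by $X=\partial_s-p\,\partial_\vartheta$ and $\partial_p$. On it we use the metric
$$\frac{4|dz|^2}{|z|^2}=m\,ds^2+\frac{dp^2}{m},$$
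which is conformal to the usual one. With $dv=ds\,dp\,d\vartheta$, we have
$$\rho^4dL^3=4m^{-2}dv=4m^{-1}ds\,dx\,d\vartheta .$$
This measure is finite. Indeed $(\log m)_{xx}=2m>0$, so $m$ is bounded away from zero on the bounded interval of $x$.

We write $\Sigma_p$ for a level surface of $p$, and $\langle\cdot\rangle_p$ for the mean over $\Sigma_p$ with respect to $ds\,d\vartheta$.

Let $f=(S,P,\Theta)$ be a quasiconformal map written in these coordinates, and let $M$ be the function $m$ of the target. We use the following standard facts [KR]. Both $f$ and $f^{-1}$ are quasiconformal, preserve null sets, have horizontal weak derivatives in $L^4_{\rm loc}$, and are Pansu differentiable almost everywhere. The contact equations
$$X\Theta+P\,XS=0,\qquad \Theta_p+PS_p=0$$
hold almost everywhere. The horizontal differential has determinant $\lambda=XS\,P_p-S_p\,XP>0$ and norm $\sqrt{K\lambda}$. The change of variables formula holds for $dv$, with Jacobian $\lambda^2$. If $f$ is a $C^1$ diffeomorphism, then $f^*\eta=\lambda\eta$.

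Applying the horizontal differential to $X$ gives
$$M(P)(XS)^2+\frac{(XP)^2}{M(P)}\le K\lambda\,m(p).\tag{1}$$
The class $\mathcal F$ makes sense for adapted domains and contains $\mathcal F_{\phi,\psi}$. If $f\in\mathcal F$, then along almost every integral curve of $X$,
$$\int_0^aXS\,ds=ka.\tag{2}$$

Up to a rotation, the model maps are instances of
$$(s,p,\vartheta)\longmapsto\Big(ks,\ \frac{p+c}k,\ \vartheta-cs+\alpha\Big).\tag{3}$$
Changing $\alpha$ amounts to a rotation. A map of this form has $\lambda=1$ and
$$K=\max(\kappa,\kappa^{-1}),\qquad\text{where }\ \kappa(p)=\frac{k^2M((p+c)/k)}{m(p)}.$$
For $f_0$, we have $\kappa=(1+c/p)^2$ on cylinders and $\kappa=(k^2+p^2)/(1+p^2)$ on annuli. In both cases $\kappa$ lies between $1$ and $\sigma^2$.

### 1.2. Equality in the modulus inequality

In this subsection the domains are cylinders, annuli or adapted domains, and no smoothness is assumed.

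**Lemma 1.2.1.** *If $f\in\mathcal F$ satisfies $XS=k$ and $XP=0$ almost everywhere, then $f$ has the form (3) for some constants $c,\alpha$.*

*Proof.* The condition at the end $s=0$ gives $S=ks$. Let $\Omega^*$ be $\Omega$ minus the axis, and let $U$ be the open set of points of $\Omega^*$ whose image is off the axis.

On a small coordinate box in $U$, the contact equations give $\Theta_p=0$ and $X\Theta=-kP$. So $\Theta$ depends only on $(s,\vartheta)$ and, in the sense of distributions,
$$0=X^2\Theta=\Theta_{ss}-2p\,\Theta_{s\vartheta}+p^2\Theta_{\vartheta\vartheta}.$$
The three coefficients of this polynomial in $p$ must vanish. Hence $\Theta=n\vartheta-cs+\alpha$ and $P=(np+c)/k$, where $n$ and $c$ are constant on each component of $U$.

Since $|P|\to\infty$ at the axis, each component of $U$ is closed in $\Omega^*$. Thus $U=\Omega^*$. Finally $n=\lambda>0$, and $f$ maps each $\vartheta$-circle injectively into a $\Theta$-circle, so $n=1$. ∎

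The next inequality is the modulus bound used in [BFP1] and [T]. We need its case of equality.

**Proposition 1.2.2.** *Every $f\in\mathcal F$ satisfies $E_2(f)\ge k^{-4}\int_{\Omega'}\rho^4dL^3$. Equality holds if and only if $f$ has the form (3) with $\kappa\le1$.*

*Proof.* In this proof, $(S,P,\Theta)$, $K$ and $\lambda$ refer to $f^{-1}$. A change of variables and (1) give
$$E_2(f)=4\int_{\Omega'}\frac{K^2\lambda^2}{m(P)^2}\,dv\ \ge\ 4\int_{\Omega'}\Big((XS)^2+\frac{(XP)^2}{m(P)^2}\Big)^2\frac{dv}{M(p)^2}.$$
By (2), $XS$ has mean $1/k$ on almost every integral curve of $X$. Jensen's inequality gives the bound.

Equality forces $XS=1/k$ and $XP=0$. By Lemma 1.2.1, $f^{-1}$ is then of type (3), and so is $f$. For such a map, the two sides of the inequality are $4\int_\Omega\max(\kappa,\kappa^{-1})^2m^{-2}dv$ and $4\int_\Omega\kappa^{-2}m^{-2}dv$. They agree exactly when $\kappa\le1$. ∎

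Since $\int(f_*\tilde\rho_\phi)^4dL^3=a^{-4}E_2(f)$, the condition $f_*\tilde\rho_\phi=\tilde\rho_\psi$ implies equality. This proves Theorem C(1).

The proposition also proves Theorem B for $\sigma\le1$, because $f_0$ then gives equality and the constant $c$ in (3) is determined. For cylinders it is determined by $(1/b+c)/k=1/b'$. For annuli, $\kappa\le1$ reads $k^2+(p+c)^2\le1+p^2$ for all real $p$, which forces $c=0$.

## 2. A weighted length inequality

In Sections 2 and 3, the domains are two cylinders or two annuli, so that $M$ and $m$ are the same polynomial. This section is devoted to the following statement.

**Proposition 2.0.1.** *Let $f\in\mathcal F$ be a $C^1$ diffeomorphism. For every $p\in I\setminus\{0\}$ and every $\beta\ge0$,*
$$\big\langle\lambda^{-\beta}|XS|\big\rangle_p\ge k.\tag{4}$$
*The integrand is taken to be zero at points mapped to the axis.*

For $\beta=0$, this is essentially the length estimate (2). The case $\beta>0$ is where we use symplectic topology.

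### 2.1. The symplectisation and the camel theorem

Let $N=\mathbf H$ for cylinders and $N=\mathbf H\setminus\{0\}$ for annuli. The symplectisation of $N$ is $\hat N=N\times\mathbb R$, with Liouville form $e^\ell\omega$. Put
$$(\tau,\zeta)=(e^\ell,\ e^{\ell/2}z)\quad\text{or}\quad(\tau,\zeta)=(e^\ell t,\ e^{\ell/2}z\,e^{-\frac i2\arg\Pi})$$
in the two respective cases. The coordinates $(s,\tau,\zeta)$ identify $\hat N$ with the open subset $\{\tau>0\}$, respectively $\{(\tau,\zeta)\ne0\}$, of $\mathbb R^2\times\mathbb C$. We have
$$p=\frac{\tau}{|\zeta|^2},\qquad\vartheta=2\arg\zeta,\qquad e^\ell\omega=|\zeta|^2\eta=\tau\,ds+2\Im(\bar\zeta\,d\zeta).$$
After a linear rescaling of $\tau$, the symplectic form is thus a multiple of the standard one.

A contact embedding $f$ preserving the coorientation induces a map $\hat f$ of symplectisations that preserves the Liouville form. The surface
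$$L_p=\{\tau=p,\ |\zeta|=1,\ 0<s<a\}$$
projects bijectively onto $\Sigma_p$, and on it
$$\zeta\circ\hat f=\lambda^{-1/2}e^{i\Theta/2}.\tag{5}$$
At points mapped to the axis, $\zeta\circ\hat f=0$.

Let $c_V$ and $\gamma_V$ be Viterbo's capacities [V] for subsets of $\mathbb C$. They are monotone, and equal the area on smooth Jordan domains. If a nonzero Hamiltonian $H\ge0$ has compact support in an open set $U$, then its time-one map has a fixed point whose action is positive and at most $c_V(U)$. Signs are chosen so that a critical point of $H$ has action $H$.

**Theorem 2.1.1** (Bustillo [B, Theorem 1.1], in dimension four). *Let $A\subset\mathbb C$ be compact, and let $\Phi$ be a compactly supported Hamiltonian diffeomorphism of $\mathbb R^2\times\mathbb C$. Then*
$$c_V(A)\le\gamma_V\Big(\zeta\big(\Phi(\{\tau=0,\ \zeta\in A\})\cap\{s=0\}\big)\Big).$$

We need the following consequence, which is closely related to Théret's Lagrangian camel theorem [Th].

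**Corollary 2.1.2.** *The set $\zeta\big(\Phi(\{\tau=0,|\zeta|=1\})\cap\{s=0\}\big)$ is contained in no smooth Jordan domain of area less than $\pi$.*

*Proof.* Otherwise, by compactness, such a domain would still contain the corresponding set when the unit circle is replaced by a thin closed annular neighbourhood $A$. So it suffices to check that $c_V(A)\ge\pi$.

Take $H=h(y)$, where $y=\pi|\zeta|^2$. Here $h$ is obtained by slightly rounding the corners of the tent function with support $[\pi-\delta,\pi+\delta]$ and height $\pi-\delta$. We choose $\delta$ small and such that the slopes are not integers. Fixed points occur where $h'(y)=n\in\mathbb Z$, and have action $h(y)-ny$.

At the left corner, the actions are nonpositive. At the top, they are close to $\pi-\delta-n\pi$. At the right corner, they are zero or close to positive multiples of $\pi+\delta$. Thus every positive action exceeds $\pi-2\delta$. Let $\delta\to0$. ∎

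### 2.2. Slices of the image of a level surface

Our maps are only $C^1$ and need not be smooth up to the boundary, so the corollary does not apply directly. We begin with an approximation lemma. It combines a standard commutator estimate (compare [CDS]) with Gray's stability argument.

**Lemma 2.2.1.** *Let $f$ be a $C^1$ embedding of an open subset of $\mathbf H$ into $\mathbf H$, with $f^*\omega=\mu\omega$ and $\mu>0$. Near any compact subset, $f$ is a uniform limit of smooth contact embeddings whose factors converge uniformly to $\mu$.*

*Proof.* A subscript $\varepsilon$ denotes Euclidean mollification with an even kernel. If $u$ is Lipschitz and $w$ is continuous, then $(uw)_\varepsilon-u_\varepsilon w_\varepsilon$ is locally $o(\varepsilon)$ in $C^0$ and $o(1)$ in $C^1$. To see this, note that the expression is unchanged when constants are added to $u$ and $w$, so both may be assumed to vanish at the point considered.

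Apply this to the products in the identity $df_2+2\Im(\bar f_1df_1)=\mu\omega$. Since $\omega_\varepsilon=\omega$ and $\nabla\mu_\varepsilon=O(1/\varepsilon)$, we obtain
$$f_\varepsilon^*\omega=\mu_\varepsilon(\omega+\xi),\qquad \xi\to0\ \text{ in }C^1 .$$
For small $\varepsilon$, the forms $\omega_v=\omega+v\xi$, $0\le v\le1$, are contact, with uniformly bounded Reeb fields $R_v$. Define $Y_v\in\ker\omega_v$ by
$$\iota_{Y_v}d\omega_v=\xi(R_v)\,\omega_v-\xi .$$
Both $Y_v$ and $\xi(R_v)$ tend uniformly to zero. Hence the time-one map $g$ of $Y_v$ is defined near the compact set, tends to the identity, and satisfies $g^*\omega_1=(1+o(1))\omega$. Also $f_\varepsilon$ is an embedding there, being $C^1$-close to $f$. The maps $f_\varepsilon\circ g$ have the required properties. ∎

**Lemma 2.2.2.** *Let $f$ and $p$ be as in Proposition 2.0.1, and let $0<u<a'$. The compact set*
$$Y_u=\zeta\big(\hat f(L_p)\cap\{s=u\}\big)$$
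*is contained in no smooth Jordan domain of area less than $\pi$.*

*Proof.* For annuli, the symmetry $(s,\tau)\mapsto(-s,-\tau)$ preserves the Liouville form, so we may assume $p>0$. Translations in $s$ also preserve it. We translate the target so that the slice is $\{s=0\}$.

Since $f$ respects the ends, we may translate the source and choose interior levels $s_-<0<s_+$ such that $S<0$ on $\{s\le s_-\}$ and $S>0$ on $\{s\ge s_+\}$. In particular, $Y_u$ is compact.

Let $B\subset\Omega$ be the closure of the union of the surfaces $\Sigma_{p'}\cap\{s_-\le s\le s_+\}$ for $p'\ge p$. It is contactomorphic to a closed cylinder of $\mathbf H$, because the part $\{\tau>0\}$ of $\hat N$ is the same in both situations. Let $x_\pm$ be the centres of its end discs.

We will use only that $f$ is a contact embedding near $B$ which sends the two end discs into $\{s<0\}$ and $\{s>0\}$. This property persists under uniform approximation of $\hat f$. So does the inclusion in a given open set of the slice of $\hat f(L_p\cap\{s_-\le s\le s_+\})$. By Lemma 2.2.1, we may therefore assume that $f$ is smooth.

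*Step 1: an isotopy.* Heisenberg dilations shrink a cylinder within itself into an arbitrarily small ball. The contact disc theorem and contact isotopy extension [G, §2.6] then give a compactly supported contact isotopy $g_v$ of $N$, with $g_0=\mathrm{id}$ and $g_1=f$ near $B$.

We can also arrange that
$$\pm s(g_v(x_\pm))>0\qquad(0\le v\le1).\tag{6}$$
Indeed, $N$ is a simply connected 3-manifold, so the space of ordered pairs of distinct points of $N$ is simply connected. Hence there is a smooth homotopy $x_\pm(v,y)$ in that space, with fixed endpoints, from the path $(g_v(x_-),g_v(x_+))$ to a path in the connected set $\{s<0\}\times\{s>0\}$.

The value of a contact vector field at a point depends linearly and surjectively on the 1-jet of its Hamiltonian. We can therefore choose a smooth family of compactly supported contact fields that equal $\partial_yx_\pm(v,y)$ at $x_\pm(v,y)$ and vanish for $v=0,1$. Integrating them in $y$ and composing with $g_v$ gives (6).

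*Step 2: a cut-off.* The isotopy $\hat g_v$ has a Hamiltonian of the form $e^\ell h_v(x)$, with $h_v$ compactly supported in $N$. Take a smooth compactly supported $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$. Let $\Phi$ be the time-one map of
$$H_v(x,\ell)=\chi(\varepsilon\ell)\,e^\ell\,h_{\chi(\varepsilon\ell)v}(x).$$
This Hamiltonian has compact support in $\hat N$, so it extends by zero to $\mathbb R^2\times\mathbb C$.

If $\chi(\varepsilon\ell)$ were replaced by a constant $\chi_0$, the flow would be $\hat g_{\chi_0v}$. In the coordinates $(x,\ell)$, the vector field of $H_v$ is uniformly bounded and differs from this frozen field by $O(\varepsilon)$. So $\chi(\varepsilon\ell)$ varies by $O(\varepsilon)$ along a trajectory. By Gronwall's inequality, the projection of $\Phi(x,\ell)$ to $N$ is within $O(\varepsilon)$ of $g_{\chi(\varepsilon\ell)}(x)$, uniformly in $(x,\ell)$. Moreover, $\Phi=\hat g_1$ on any given compact subset of $\hat N$ once $\varepsilon$ is small.

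*Step 3: the ends.* For small $\delta>0$, put
$$T_\pm=\{s_-\le s\le s_+,\ |s-s_\pm|\le\delta,\ \tau\ge p,\ |\zeta|=1\}.$$
These sets project close to the end discs of $B$, so $\hat f(T_\pm)\subset\{\pm s>0\}$. Outside a compact set, $T_\pm$ projects into a small neighbourhood of $x_\pm$. By (6), the functions $\pm s\circ g_v$ have a common positive lower bound on that neighbourhood. Step 2 therefore shows that, for small $\varepsilon$,
$$\Phi(T_\pm)\subset\{\pm s>0\},\qquad \Phi=\hat f\ \text{ on }L_p\cap\{s_-\le s\le s_+\}.$$

Choose a smooth function $G\ge p$ on $\mathbb R$, equal to $p$ on $[s_-+\delta,s_+-\delta]$. Take it so large outside $(s_-,s_+)$ that $\{\tau=G(s)\}$ misses the support of $\Phi$ there. Then
$$Y_u=\zeta\big(\Phi(\{\tau=G(s),\ |\zeta|=1\})\cap\{s=0\}\big).$$
Conjugate $\Phi$ by the symplectic shear $\tau\mapsto\tau+G(s)$, and apply Corollary 2.1.2. ∎

*Proof of Proposition 2.0.1.* Let $R_u(\Theta)$ be the largest value of $|\zeta|^2$ on the part of $Y_u\cup\{0\}$ lying on the closed ray of argument $\Theta/2$. This function is bounded and upper semicontinuous.

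For every smooth $\tilde R>R_u$, the star-shaped domain $\{|\zeta|^2<\tilde R\}$ contains $Y_u$ and has area $\frac14\int_0^{4\pi}\tilde R\,d\Theta$. By Lemma 2.2.2, the mean of $R_u$ is at least $1$. By Jensen's inequality, so is the mean of $R_u^{1+\beta}$.

On $\Sigma_p$ we have
$$dS\wedge d\Theta=dS\wedge f^*\eta=\lambda\,XS\ ds\wedge d\vartheta .$$
The area formula and (5) now give
$$\int_{\Sigma_p}\lambda^{-\beta}|XS|\,ds\,d\vartheta=\int_0^{a'}\!\!\int_0^{4\pi}\sum\lambda^{-1-\beta}\,d\Theta\,du\ \ge\int_0^{a'}\!\!\int_0^{4\pi}R_u^{1+\beta}\,d\Theta\,du\ \ge\ 4\pi a',$$
where the sum runs over the preimages of $(u,\Theta)$ in $\Sigma_p$. Divide by $4\pi a$. ∎

## 3. Extremality and uniqueness of the model map

If $\sigma=1$, then $f_0$ is conformal. Any minimiser of $E_q$ then has $K=1$, and Section 1.2 gives uniqueness. Passing to inverse maps replaces $\sigma$ by $1/\sigma$ and $f_0$ by $f_0^{-1}$. It is therefore enough to assume $\sigma>1$ and to study both $E_q(f)$ and $E_q(f^{-1})$.

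Let $\kappa>1$ be the distortion of $f_0$. For $f\in\mathcal F$ and real $n\ge2$, put
$$m_0=m\Big(\frac{p+c}k\Big),\qquad r=\frac{m_0}{m(P)},\qquad Q=\frac K\kappa,\qquad J_n=\lambda^2r^n .$$
For $f=f_0$, the last three quantities equal $1$. Since $m(p)=k^2m_0/\kappa$, inequality (1) becomes
$$(XS)^2+\frac{(XP)^2}{m(P)^2}\le k^2Q\lambda r.\tag{7}$$

Let $\nu_n$ be the probability measure on $\Omega$ proportional to $m_0^{-n}dv$. Computing $\int_{\Omega'}m^{-n}dv$ first through $f$ and then through $f_0$ gives
$$\int J_n\,d\nu_n=1.\tag{8}$$
The two functionals are
$$E_q(f)=\frac4{k^4}\int_\Omega Q^q\,\kappa^{q+2}m_0^{-2}\,dv,\qquad E_q(f^{-1})=4\int_\Omega Q^qJ_2\,\kappa^qm_0^{-2}\,dv.\tag{9}$$

**Lemma 3.0.1.** *For every $\gamma>0$ there is a convergent expansion*
$$\kappa^\gamma m_0^{-2}=\sum_nC_nm_0^{-n},\qquad n\in\{2,\tfrac52,3,\dots\},$$
*with $C_n\ge0$, $C_2=1$ and $C_3>0$.*

*Proof.* For cylinders, $\kappa=\big(1-\frac ck m_0^{-1/2}\big)^{-2}$ with $c>0$. For annuli, $\kappa=\big(1-(1-k^{-2})m_0^{-1}\big)^{-1}$ with $k>1$. In both cases the subtracted term lies in $(0,1)$, and the binomial series applies. ∎

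**Lemma 3.0.2.** *If $Q=J_2=J_3=1$ almost everywhere, then $f$ is $f_0$ followed by a rotation.*

*Proof.* We have $\lambda=r=1$. Then (7) and (2) give $XS=k$ and $XP=0$. By Lemma 1.2.1, $f$ has the form (3) with some constant $c'$ in place of $c$. The identity $r=1$ says that $m((p+c')/k)=m((p+c)/k)$ on $I$, so $c'=c$. ∎

### 3.1. Diffeomorphisms

**Proposition 3.1.1.** *Let $f\in\mathcal F$ be a $C^1$ diffeomorphism and let $n\ge2$. Then*
$$\int Q^q\,d\nu_n\ge1\quad(q\ge2/3),\qquad\quad\int Q^qJ_2\,d\nu_n\ge1\quad(q\ge2).$$

*Proof.* The density of $\nu_n$ depends only on $p$. So (4) and (7) give
$$\int Q^{1/2}\lambda^{1/2-\beta}r^{1/2}\,d\nu_n\ge1\qquad\text{for all }\beta\ge0.$$
With $\beta=\frac12-\frac1n$, this reads
$$\int(Q^q)^{\frac1{2q}}\,J_n^{\frac1{2n}}\,d\nu_n\ge1.\tag{10}$$
With $q\ge2$ and $\beta=(\frac12-\frac1q)(1-\frac2n)$, it reads
$$\int(Q^qJ_2)^{\frac1{2q}}\,J_n^{\frac1n(\frac12-\frac1q)}\,d\nu_n\ge1.\tag{11}$$
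In each case the two exponents are nonnegative and have sum at most $1$. Hölder's inequality and (8) finish the proof. ∎

*Proof of Theorem A.* Expand the weights in (9) by Lemma 3.0.1, and apply Proposition 3.1.1 to each term. This gives $E_q(f)\ge E_q(f_0)$ for $q\ge2/3$, and $E_q(f^{-1})\ge E_q(f_0^{-1})$ for $q\ge2$. Equality forces equality in the terms $n=2$ and $n=3$.

Suppose $E_q(f)=E_q(f_0)$. For $n=3$, the exponents in (10) are positive and have sum less than $1$. Equality in Hölder's inequality then gives $Q=J_3=1$. For $n=2$, (10) now reads $\int J_2^{1/4}d\nu_2\ge1$, and (8) gives $J_2=1$. So Lemma 3.0.2 applies.

Suppose $E_q(f^{-1})=E_q(f_0^{-1})$. The case $q=2$ was settled in Section 1.2. If $q>2$, the exponents in (11) are positive and have sum less than $1$. Hence $Q^qJ_2=J_2=J_3=1$, and Lemma 3.0.2 applies again.

The last assertion of the theorem follows from the next example. ∎

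**Example 3.1.2.** Consider annuli with $a$ fixed and $k\to0$, and let $1<q<2$. The map
$$(s,\tau,\zeta)\longmapsto\big(ks,\ \tau/k,\ 2\Re\zeta+\tfrac i2\Im\zeta\big)$$
preserves the Liouville form, so it defines a smooth $f\in\mathcal F$. In coordinates, $f=(ks,\lambda p/k,\Theta(\vartheta))$. Here $\lambda=\Theta'(\vartheta)$ is positive, nonconstant, independent of $k$ and of mean $1$.

In orthonormal frames, the horizontal differential is triangular. Its diagonal entries are $A$ and $\lambda/A$, where $A^2=(k^2+\lambda^2p^2)/(1+p^2)$. Its remaining entry is $-\lambda'p^2/((1+p^2)A)$, which is uniformly bounded. Hence
$$K=\frac{\lambda}{k^2+\lambda^2p^2}+O(1).$$
The same formula with $\lambda=1$ holds for $f_0$. The substitution $p=ky/\lambda$ gives
$$\lim_{k\to0}\frac{E_q(f)}{E_q(f_0)}=\frac1{4\pi}\int_0^{4\pi}\lambda^{q-1}\,d\vartheta<1,$$
by strict concavity.

### 3.2. Maps without smoothness

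It remains to prove Theorem B for $1<\sigma\le2^{1/8}$. Let $f\in\mathcal F$ be arbitrary. We replace $\lambda^{-\beta}$ in (4) by a truncation of its tangent line at $\lambda=1$. For that expression, a count of crossings can take the place of the camel theorem.

Write $W=\kappa^4m_0^{-2}=\sum C_nm_0^{-n}$ and $w_n=C_nm_0^{-n}/W$. These are functions of $p$, with $\sum w_n=1$ and $w_2=\kappa^{-4}\ge\frac12$. Put
$$\beta_n=\tfrac12-\tfrac1n,\qquad\beta=\sum w_n\beta_n\in(0,\tfrac14),\qquad j=\lambda r,$$
$$\chi(p,P)=\min\Big(1,\frac r{4\beta}\Big),\qquad T=1+\beta-\beta\chi\lambda .$$
Note that $J_2=j^2$ and $\beta\chi\lambda\le j/4$.

**Lemma 3.2.1.** *We have $\int_\Omega W\,T\,XS\,dv\ge k\int_\Omega W\,dv$.*

*Proof.* All the integrals below converge absolutely, by (7), (8) and the boundedness of $Q$ and $\kappa$. In view of (2), we must show that
$$\int_\Omega W\beta\,\chi\,\lambda\,XS\,dv\le4\pi a'\int_IW\beta\,dp.$$

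Let $\tilde p=p\circ f^{-1}$. Inverting the horizontal differential gives $(\partial_P\tilde p)\circ f=XS/\lambda$. So the left side equals
$$\int_{\Omega'}(W\beta)(\tilde p)\,\chi(\tilde p,P)\,\partial_P\tilde p\ dP\,dS\,d\Theta .$$
On almost every line where $(S,\Theta)$ is fixed, $f^{-1}$ is locally absolutely continuous. By the one-dimensional area formula, the integral in $P$ on such a line equals
$$\int_I(W\beta)(p)\sum_i\epsilon_i\,\chi(p,P_i)\,dp .$$
Here the $P_i$ are the solutions of $\tilde p=p$, and $\epsilon_i$ is the sign of $\partial_P\tilde p$ at $P_i$.

For almost every $p$, the solutions form a locally finite set, the derivatives there are nonzero, and the sum converges absolutely. The signs alternate, because $\tilde p$ is continuous with values in $[-\infty,\infty]$.

For $0<y<1$, the set $\{P:\chi(p,P)>y\}$ is an interval, since $m$ is convex. It contains finitely many $P_i$, and the sum of their signs is at most $1$. Integrating in $y$ gives $\sum\epsilon_i\chi(p,P_i)\le1$, which proves the lemma. ∎

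**Lemma 3.2.2.** *Almost everywhere,*
$$\frac34\,(jT^2)^{2/3}\le\sum_nw_n\frac{J_n}{2n}+\frac{1+\beta}2,$$
*and equality at a point implies $J_2=J_3=1$ there.*

*Proof.* Put $B=1+\beta<\frac54$. The right side is at least $j^2/8+B/2$. We distinguish three cases.

If $T<0$, then $|T|\le j/4$. The left side is at most $\frac34\,4^{-4/3}j^2<j^2/8$.

If $T\ge0$ and $\chi<1$, then $T=B-j/4$. The arithmetic-geometric mean inequality bounds the left side by $\frac14(2jT+T^2)$, and
$$\frac{j^2}8+\frac B2-\frac{2jT+T^2}4=\frac{15}{64}\Big(j-\frac{4B}5\Big)^2+\frac B2\Big(1-\frac{4B}5\Big)>0 .$$

If $T\ge0$ and $\chi=1$, convexity gives
$$T=\sum w_n(1+\beta_n-\beta_n\lambda)\le\sum w_n\lambda^{-\beta_n}.$$
Thus $j^{1/2}T\le\sum w_nJ_n^{1/(2n)}$, and
$$\frac34(jT^2)^{2/3}\le\frac34\sum w_nJ_n^{\frac2{3n}}\le\sum w_n\Big(\frac{J_n}{2n}+\frac34-\frac1{2n}\Big).$$
The last expression is the required bound. The last inequality is strict unless $J_n=1$ whenever $w_n>0$. ∎

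*Proof of Theorem B.* By (7) and Young's inequality,
$$\frac{T\,XS}k\le Q^{1/2}j^{1/2}|T|\le\frac14Q^2+\frac34(jT^2)^{2/3}.$$
Multiply by $W$ and integrate. The two lemmas and (8) give
$$\int W\,dv\le\frac14\int Q^2W\,dv+\frac34\int W\,dv .$$
By (9), this says $E_2(f)\ge E_2(f_0)$.

If equality holds, then $J_2=J_3=1$ almost everywhere, so $j=T=1$. Equality in Young's inequality gives $Q=1$, and Lemma 3.0.2 applies. ∎

## 4. Adapted domains for which lifting is not optimal

We prove Theorem C(2). For $\delta>0$, consider
$$\Omega_\delta=\{1<|\Pi|<e^{8\pi\delta},\ 2\delta|t|<|z|^2\},\qquad\Omega'=\{0<t<8\pi,\ \tfrac23<|z|^2<2\}.$$
These are adapted domains, with $\phi(w)=e^{\delta w}$ and $\psi(w)=w$. On $\Omega_\delta$ we choose $p=1+\delta\cot\delta x$. Both domains then become
$$V=(0,8\pi)\times(\tfrac12,\tfrac32)\times\mathbb R/4\pi\mathbb Z,$$
with $m=\delta^2+(p-1)^2$ and $M=P^2$. The identity of $V$ is a lift in $\mathcal F_{\phi,\psi}$.

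Put $N_\delta=4\int_Vm^{-4}dv$. As $\delta\to0$, the probability measures $4N_\delta^{-1}m^{-4}dv$ converge to the uniform measure on $\Sigma_1$.

### 4.1. A lower bound for lifts

**Lemma 4.1.1.** *Every lift $f\in\mathcal F_{\phi,\psi}$ that is a $C^1$ diffeomorphism satisfies*
$$E_2(f)\ge4\int_Vp^4m^{-4}dv=(1+o(1))N_\delta\qquad(\delta\to0).$$

*Proof.* The functions $S$ and $P$ do not depend on $\vartheta$, so neither does $\lambda=S_sP_p-S_pP_s$. Since also $\lambda=\Theta_\vartheta$, we get $\lambda=1$. Thus $(S,P)$ preserves area.

By (1), the image of each segment $\{p=\text{const}\}$ is rectifiable. Green's formula for the region below that image gives $\langle P\,XS\rangle_p=p$. Hence (1) yields $\langle K^{1/2}\rangle_p\ge p\,m^{-1/2}$, and Jensen's inequality finishes the proof. ∎

### 4.2. A better competitor

Let $f$ be a fixed smooth contact diffeomorphism of $\overline V$, with $\lambda>0$, that preserves each face. Put
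$$G=\lambda^{-1}\big(P^2(XS)^2+P^{-2}(XP)^2\big).$$
The squared Hilbert–Schmidt norm of the horizontal differential is $\lambda(K+K^{-1})$. So $mK\le G+Cm^2$, with $C$ independent of $\delta$. Consequently,
$$\limsup_{\delta\to0}E_2(f)/N_\delta\le\langle G^2\rangle_1 .$$
Together with Lemma 4.1.1, the next statement therefore proves Theorem C(2).

**Proposition 4.2.1.** *There is such an $f$ with $\langle G^2\rangle_1<1$.*

*Proof.* We use a generating function $F(S,p,\Theta)=\Theta+pS+\varepsilon u(S,p,\Theta)$, and set
$$s=F_p,\qquad\vartheta=F-pF_p,\qquad P=F_S/F_\Theta .$$
Then $d\vartheta+p\,ds=F_\Theta(d\Theta+P\,dS)$. Suppose that
$$u_p=0\ \text{ for }S\in\{0,8\pi\},\qquad u_S=p\,u_\Theta\ \text{ for }p\in\{\tfrac12,\tfrac32\}.\tag{12}$$
For small $\varepsilon$, the maps $(S,p,\Theta)\mapsto(s,p,\vartheta)$ and $(S,p,\Theta)\mapsto(S,P,\Theta)$ are then diffeomorphisms of $\overline V$ preserving each face. They define a contact map $f$ with $\lambda=1/F_\Theta$.

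*Choice of $u$.* For a small $\gamma>0$ and $0\le y\le4\pi$, put
$$h(y)=(y-2\pi)^2-\tfrac{4\pi^2}3,\qquad U=e^{-iy}+\gamma h,\qquad \tilde U(y)=U(y)-U(0)+\tfrac i2\int_0^yU .$$
Then $U(0)=U(4\pi)$ is real, and $\tilde U(0)=\tilde U(4\pi)=0$. With $p_\pm=1\pm\frac12$, define
$$u_0=\Re\Big(e^{i(\Theta+S)/2}\big(U(S/2)+(p-1)\tilde U(S/2)\big)\Big),\qquad u_\pm=U(0)\cos\frac{\Theta+p_\pm S}2 .$$
Glue these three functions with a partition of unity in $p$, so that $u=u_0$ near $p=1$ and $u=u_\pm$ near $p=p_\pm$. All three equal $U(0)\cos(\Theta/2)$ when $S\in\{0,8\pi\}$, so (12) holds.

*Expansion on $\Sigma_1$.* Use $(S,\Theta)$ as coordinates on $\Sigma_1$, and put $D=\partial_S-P\partial_\Theta$. Then
$$X=\frac{D}{Ds},\qquad ds\,d\vartheta=F_\Theta\,Ds\ dS\,d\Theta,\qquad G=\frac{F_\Theta\big(P^2+P^{-2}(DP)^2\big)}{(Ds)^2}.$$
Let a prime denote $\partial_S-\partial_\Theta$. We have $P=1+\varepsilon u'+O(\varepsilon^2)$, and so
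$$G^{1/2}=1+\varepsilon\big(\tfrac12u_\Theta+u'-(u_p)'\big)+O(\varepsilon^2).$$
The linear term vanishes by the choice of $\tilde U$. It follows that
$$\langle G^2\rangle_1=1+4\big(\langle G^{1/2}\rangle_1-1\big)+O(\varepsilon^4).$$

Now $\langle G^{1/2}\rangle_1$ is the mean in $(S,\Theta)$ of
$$F_\Theta^{1/2}F_S\sqrt{1+\frac{(DP)^2}{P^4}}=1+\varepsilon\big(\tfrac12u_\Theta+u_S\big)+\varepsilon^2\big(\tfrac38u_\Theta^2+\tfrac12u_\Theta u'+\tfrac12(u'')^2\big)+O(\varepsilon^3).$$
The linear term has mean zero. The mean of the coefficient of $\varepsilon^2$ is $\frac1{256\pi}$ times
$$\int_0^{4\pi}\Big(3|U|^2+4\Im(\bar U\dot U)+|\ddot U|^2\Big)dy=-2\gamma\int_0^{4\pi}h\cos y\,dy+O(\gamma^2)=-16\pi\gamma+O(\gamma^2).$$
Fix $\gamma$ so that this is negative, and then take $\varepsilon$ small. ∎
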